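# Probing the gravity of sub-microgram masses with a magnetically levitated top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a spinning top, levitated by the Meissner effect, as a sensor for the gravity of very light masses. We first show that the hysteresis noise of an oscillating magnet has a floor which no choice of trap shape can remove. The top avoids this floor. It carries an axial magnet and three dense inserts inside a spherical superconducting cavity, where two conservation laws decouple its spin from magnetic losses and from trap vibrations. Closed-form expressions give a gas-limited reach of 26 ng at unit signal-to-noise ratio, in 40 hours at 300 mK and $10^{-10}$ mbar. This is a thousand times below the 30 μg projected for an oscillator with the same magnet, temperature, source motion and measurement time. We derive the tolerances needed to reach this limit and apply the result to a MOND-like force law.

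---

Cavendish measured the attraction between laboratory masses in 1798, using lead spheres of more than 100 kg [1]. There are now two reasons to repeat his experiment with the lightest possible source. A sufficiently light source could be prepared in a quantum state, which would allow tests of the quantum nature of gravity [2]. It would also produce accelerations far below the scale $a_0=1.2\times10^{-10}\ \mathrm{m/s^2}$ of modified Newtonian dynamics (MOND) [3].

Gravity has been measured between two 90 mg spheres [4], and recently between spheres of 87 mg and 1.3 mg [5]. The latter work projects a reach of 22 μg, and reports a torsion pendulum detection of a set of sixteen 7.6 mg masses. A quantum estimation bound for an optomechanical probe gives about 200 ng at a distance of 100 μm [6]. Femtogram sources have also been suggested [7]. That estimate combines the temperature of a cooled mode with the damping rate of a room-temperature gas. Since cooling a mode does not reduce the force noise of its bath, we do not use it as a benchmark.

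Magnets levitated in superconducting traps have very low damping [8]. They have detected the gravity of kilogram masses [9] and have been proposed for fifth-force searches [10]. Timberlake *et al.* [11] proposed driving such a magnet on resonance with the gravity of a second one. For a magnet of radius 0.5 mm at 300 mK, and a source moving with 0.5 mm amplitude at 30 Hz, they projected a reach of 30 μg in 40 hours. The limit was magnetic hysteresis in the test mass.

Rotation offers an alternative. Jose *et al.* [12] spun a Meissner-levitated magnet with a horizontal moment, measured a damping rate of $4.75\times10^{-7}\ \mathrm{s^{-1}}$, and suggested elongated rotors for gravity measurements. Their rotor responds strongly to magnetic fields and was used as a magnetometer. Axial symmetry is known to suppress eddy loss in diamagnetic rotors [13], and a superconducting bearing has supported a torsion antenna [14]. Detecting an oscillating gravitational field through the slow torque on a rotor goes back to Braginsky, Zel'dovich and Rudenko [15].

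In this letter we derive a trap-independent floor for the hysteresis noise of an oscillating magnet. We then construct a rotor that escapes both this floor and the usual sensitivity to vibration. All numbers are projections, evaluated from the formulas given.

An oscillator of mass $m$, angular frequency $\omega$ and quality factor $Q$, coupled to a bath at temperature $T$, resolves in a time $\tau$ the acceleration amplitude

$$a_{\min}=\sqrt{S_{aa}/\tau},\qquad S_{aa}=\frac{4k_BT\omega}{Qm}. \tag{1}$$

Spectral densities are one-sided, and all sensitivities refer to unit signal-to-noise ratio.

Consider a uniformly magnetized sphere of radius $r$, volume $V$ and moment $\mu=\mathcal MV$, levitated by ideal superconductors of any shape, without trapped flux. It may carry a rigid nonmagnetic payload, provided the center of mass stays at the center of the magnet and no principal moment of inertia is below $\frac25mr^2$. As in Ref. [8], we describe hysteresis by a small imaginary susceptibility $\chi''$, and we neglect demagnetizing corrections to the loss. If the loss is anisotropic, $\chi''$ denotes its smallest principal value.

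Take any weakly damped mode whose displacement makes an angle $\vartheta$ with the vertical, and let $\nu=r\omega^2/g$. Its noise obeys

$$S_{aa}\ \ge\ \frac{4k_BT\chi''g^2}{\mu_0\mathcal M^2V\omega}\left[\Big(4+\frac{3\nu^2}{10}\Big)\cos^2\vartheta+\frac{12\nu^4}{40\nu^2+75}\sin^2\vartheta\right]. \tag{2}$$

Neither the trap geometry nor the payload mass appears.

To prove this, let the mode have displacement amplitude $\boldsymbol\xi$ and rotation amplitude $\boldsymbol\theta$. Let $\delta\mathbf B$ be the change of the image field in the frame of the magnet. The dissipated power is at least $(\omega\chi''/2\mu_0)\int|\delta\mathbf B|^2dV$, so the fluctuation-dissipation theorem gives

$$S_{aa}\ge\frac{4k_BT\chi''}{\mu_0\omega m^2\xi^2}\int|\delta\mathbf B|^2\,dV. \tag{3}$$

The image field must supply the weight and the inertial forces of the body. This constrains $\delta\mathbf B$ and its gradient $K_{ij}=\partial_i\delta B_j$ at the center of the magnet:

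$$\boldsymbol\mu\cdot\delta\mathbf B=2mg\xi_z,\qquad |\boldsymbol\mu\times\delta\mathbf B|\ge\tfrac25mr^2\omega^2|\boldsymbol\theta|,\qquad K\boldsymbol\mu=-m(\omega^2\boldsymbol\xi+g\,\boldsymbol\theta\times\hat{\mathbf z}). \tag{4}$$

The first relation holds because the energy $-\frac12\boldsymbol\mu\cdot\mathbf B+mgz$ is stationary at equilibrium. The other two are the torque and force equations in the body frame.

The components of $\delta\mathbf B$ are harmonic, and solid harmonics of different degree are orthogonal on a sphere. Hence

$$\int|\delta\mathbf B|^2dV\ge V\left[|\delta\mathbf B(0)|^2+\frac{r^2}{5}\,\mathrm{tr}K^2\right].$$

Since $K$ is symmetric and traceless, $\mathrm{tr}K^2\ge\frac32|K\boldsymbol\mu|^2/\mu^2$. Now set $y=g|\boldsymbol\theta\times\hat{\mathbf z}|/(\omega^2\xi)$ and use Eq. (4):

$$\int|\delta\mathbf B|^2dV\ge\frac{m^2g^2\xi^2}{\mathcal M^2V}\left[\Big(4+\frac{3\nu^2}{10}\Big)\cos^2\vartheta+\frac{4\nu^4}{25}y^2+\frac{3\nu^2}{10}(\sin\vartheta-y)^2\right].$$

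Minimizing over $y$ and inserting the result in Eq. (3) proves Eq. (2).

The coefficient 4 cannot be improved. A horizontal dipole at height $z_0\gg r$ above a plane has $mg=3\mu_0\mu^2/64\pi z_0^4$ and $\omega^2=4g/z_0$, and its $\delta\mathbf B$ is uniform and parallel to $\boldsymbol\mu$ to leading order. Its vertical mode therefore attains the bound, with $1/Q=\chi''r^3/16z_0^3$. This is the scaling law used in Ref. [11].

We take $r=0.5$ mm, $\mu_0\mathcal M=1.4$ T and a density of 7.6 g/cm³ throughout. The value $Q=5\times10^5$ assumed in Ref. [11] then corresponds to $\chi''\approx10^{-2}$. Even with $\chi''=10^{-3}$, Eq. (2) gives $a_{\min}\ge6.7\times10^{-15}\ \mathrm{m/s^2}$ at 30 Hz, 300 mK and 40 hours. For a source oscillating with 0.5 mm amplitude about a distance of 2.25 mm, this corresponds to 1 μg. The floor for horizontal modes falls at lower frequency, but a translational oscillator remains fully exposed to the acceleration of its trap.

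The experiment we propose replaces the oscillator by a top. Its body is an epoxy disc with a rounded rim and a thin conducting coating. Three gold–platinum spheres of radius $r_i=0.75$ mm are embedded 120° apart, at a distance $R=1.25$ mm from the axis. The outer surface is the convex hull of the torus that they sweep out, so it is a surface of revolution. The magnet lies on the axis, 0.25 mm above the plane of the inserts, and is magnetized along the axis.

With densities of 19.8 and 1.2 g/cm³ for the alloy and the epoxy, the top has these properties:

- Its mass is $m=121$ mg, and the inserts exceed the epoxy they replace by a total of $m_3=98.6$ mg.
- Its moments of inertia satisfy $I_3=2.10\times10^{-10}\ \mathrm{kg\,m^2}$ and $(I_3-I_\perp)/m=0.748\ \mathrm{mm^2}$.
- Its center of mass is $d=0.243$ mm below the center of the magnet.

The top levitates in a spherical lead cavity of radius $R_c=2.5$ mm and spins freely about the vertical at $\Omega/2\pi=10$ Hz. The source moves in its own, separately mounted, superconducting enclosure.

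Two conservation laws protect the spin. The first requires an ideal cavity but allows any rotor. The magnetic force on an ideal superconductor is a pressure normal to its surface, and every normal of the cavity passes through its center. The cavity therefore exerts no torque about the vertical through that center, and neither does the weight. The total angular momentum $J_z$ of the top, including electron spin, is unchanged by hysteresis, eddy currents or any other internal process, linear or not.

The second law requires an ideal top but allows any trap. In an arbitrary field $\mathbf B(\mathbf r,t)$, the force on the magnet acts at a point of the symmetry axis, and the torque $\boldsymbol\mu\times\mathbf B$ is perpendicular to that axis. Threefold symmetry makes the two transverse moments of inertia equal. Euler's equation for the axial angular velocity then reads

$$I_3\dot\omega_3=(I_1-I_2)\,\omega_1\omega_2+N_3=0, \tag{5}$$

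as for Lagrange's top [16]. This holds at any amplitude of vibration or deformation of the trap, and for any stray magnetic field. A spurious magnetic torque thus needs an imperfection of the top *and* an imperfection or motion of the cavity. The source acts on the three inserts, so its gravity is subject to neither restriction.

A dipole above a superconductor prefers to lie horizontally, so we must check that the upright state is stable. We use the standard expansion for a spherical boundary (see also Ref. [17]). The normal field vanishes on the wall if $1/|\mathbf r-\mathbf r'|$ is supplemented by

$$\sum_{l\ge1}\frac{l+1}{l}\frac{(rr')^l}{R_c^{2l+1}}P_l(\hat{\mathbf r}\cdot\hat{\mathbf r}').$$

Let the dipole be at distance $s$ from the center and at angle $\psi$ to the radius, and put $x=s^2/R_c^2$. Applying $(\mu_0/8\pi)(\boldsymbol\mu\cdot\nabla)(\boldsymbol\mu\cdot\nabla')$ gives its energy,

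$$U=U_0\sum_{l\ge1}(l+1)\left[2l\cos^2\psi+(l+1)\sin^2\psi\right]x^{l-1}=U_0\,\frac{4-x(3-x)\sin^2\psi}{(1-x)^3}, \tag{6}$$

where $U_0=\mu_0\mu^2/16\pi R_c^3=5.44\times10^{-7}$ J.

At $\psi=0$ the force balance is $24U_0s/[R_c^2(1-x)^4]=mg$, which gives $s=0.487$ mm. The top then clears the wall by 0.3 mm. The same expansion, with $|dP_l(\cos\alpha)/d\alpha|\le l$, bounds the field on the wall by $(\mu_0\mu/4\pi R_c^3)(3+\sqrt x)/(1-\sqrt x)^3=23$ mT. This is well below the 80 mT critical field of lead.

Let the small two-component vectors $\mathbf u$ and $\mathbf v$ be the tilts of the radius to the magnet and of the body axis, so that $\psi=|\mathbf u-\mathbf v|$. In the rotating frame, the quadratic part $V_2$ of the potential energy is given by

$$\frac{2V_2}{mg}=su^2+dv^2-\ell|\mathbf u-\mathbf v|^2+\frac{\Omega^2}{g}\left[\frac{I_3-I_\perp}{m}v^2-|s\mathbf u+d\mathbf v|^2\right], \tag{7}$$

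with $\ell=s(3-x)(1-x)/12=0.116$ mm. The radial motion decouples and is stable because $U$ is convex in $s$. In millimeters, the matrix of Eq. (7) is

$$\begin{pmatrix}0.371&0.116\\0.116&0.127\end{pmatrix}\ \text{at rest},\qquad\begin{pmatrix}0.276&0.068\\0.068&0.404\end{pmatrix}\ \text{at 10 Hz}.$$

Both are positive definite. The matrix is linear in $\Omega^2$, so it is positive definite at every intermediate speed. Steady spin is therefore a local minimum of $E-\Omega J_z$, where $E$ is the energy. Internal dissipation lowers $E$ at fixed $J_z$ and cannot destabilize it.

We now calculate the signal. Place a source of mass $M$ in the plane of the inserts, at distance $D$ from the axis, and let $\varphi$ be the rotation angle of the top. Only multiples of $3\varphi$ survive the sum over the inserts. The lowest such term in the energy is $-GMm_3f(D)\cos3\varphi$, with

$$f(D)=\frac{b^{(3)}_{1/2}(R/D)}{D}=\frac{5R^3}{8D^4}+\frac{35R^5}{128D^6}+\cdots. \tag{8}$$

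Here $b^{(3)}_{1/2}$ is a Laplace coefficient, whose power series has only positive terms [18].

The source is driven radially, at distance $D+A\cos(3\varphi-\delta t)$, with its phase locked to the measured angle and a small offset $\delta$. The drive is thus near 30 Hz, and no mechanical resonance has to be matched. The fundamental component of $f$ is $-f_1\cos(3\varphi-\delta t)$. Every odd derivative of $f$ is negative, and every odd power of a cosine has a positive fundamental, so $f_1\ge A|f'(D)|$. The torque $-3GMm_3f\sin3\varphi$ then has a slow part $N_0\sin\delta t$, where

$$N_0=\frac32GMm_3f_1\ \ge\ \frac{15\,GMm_3AR^3}{4D^5}\left(1+\frac{21R^2}{32D^2}\right). \tag{9}$$

We choose $A=0.5$ mm, $D=3.5$ mm and $\delta/2\pi=1$ mHz. This gives $N_0/M\ge4.97\times10^{-14}\ \mathrm{N\,m/kg}$. At closest approach the source is 0.59 mm outside the cavity. For comparison, Ref. [5] fitted a wall, a shield and their vacuum gaps into 0.27 mm.

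For a drag torque $-\gamma\Omega$, the thermal torque noise is $S_N=4k_BT\gamma$, and the smallest detectable amplitude is $N_{\min}=\sqrt{S_N/\tau}$. We consider the contributions to the noise in turn.

The first is the helium gas, of pressure $P$ and atomic mass $m_g$, in the free molecular regime. The top is convex, so every atom that strikes it comes from the stationary wall, which we take to scatter diffusely. To first order in $\Omega$, the incident flux is $P/\sqrt{2\pi m_gk_BT}$. An atom leaving at distance $\varrho$ from the axis removes a mean angular momentum of at most $m_g\Omega\varrho^2$. Therefore

$$\gamma_{\rm gas}\le P\sqrt{\frac{m_g}{2\pi k_BT}}\oint\varrho^2dS, \tag{10}$$

which reduces to the known result for a sphere [19]. For our shape,

$$\oint\varrho^2dS=\pi R^4+2\pi r_i\left(\pi R^3+6R^2r_i+\tfrac{3\pi}{2}Rr_i^2+\tfrac43r_i^3\right)=88.0\ \mathrm{mm^4}.$$

We take $T=300$ mK and $P=10^{-10}$ mbar, a pressure reported after bake-out in Ref. [11]. With full accommodation, $\gamma_{\rm gas}=1.41\times10^{-20}$ N m s and $S_N^{1/2}=4.8\times10^{-22}\ \mathrm{N\,m/\sqrt{Hz}}$. In 40 hours, $N_{\min}=1.27\times10^{-24}$ N m.

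The second is vibration. Rotating the cavity about its center does not change the boundary, so rigid motion enters only through the acceleration $\mathbf a$ of that center. If $\mathbf r_c$ is the position of the center of mass of the top, the exact contribution to $\dot J_z$ is $-m\,\hat{\mathbf z}\cdot(\mathbf r_c\times\mathbf a)$. An imperfectly balanced top has $\mathbf r_c$ moving on a circle of radius $e$. To first order in $\mathbf a$, the noise at low frequency is then

$$S_N^{\rm vib}=m^2e^2S_a(\Omega), \tag{11}$$

where $S_a$ is the acceleration noise along each horizontal axis.

The ground spectrum of Ref. [11], attenuated by the same 60 dB but now at 10 Hz, is $S_a^{1/2}=4\times10^{-11}\ \mathrm{m\,s^{-2}/\sqrt{Hz}}$. Equation (11) stays below the gas noise for $e<0.1$ μm, or for $e<1$ μm with 80 dB. An oscillator at the position of the nearest insert would need $6\times10^{-14}\ \mathrm{m\,s^{-2}/\sqrt{Hz}}$ to detect the same source.

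Recoil from the source is more dangerous for an oscillator, because it is coherent with the signal. Here it shakes the cavity at $3\Omega-\delta$, and the resulting torque lies at $2\Omega-\delta$ and $4\Omega-\delta$. There is no first-order false signal at $\delta$, whatever the imbalance.

A false signal can arise if the field of the top has a threefold component, of amplitude at most $\eta B$ on the wall, and the wall has a threefold displacement $w_3$ at the drive frequency. Here $B=23$ mT. The threefold magnetic pressure is at most $\eta B^2/\mu_0$. Differentiating its work on the wall with respect to $\varphi$ gives a slow torque of at most $6\pi R_c^2\eta B^2w_3/\mu_0$.

As an estimate, suppose a 30 ng source recoils against a 1 kg holder, separated from the cavity by 60 dB of isolation. The cavity then moves by $1.5\times10^{-17}$ m, and an asphericity of $10^{-4}$ gives $w_3\sim10^{-21}$ m. The false signal is below $N_{\min}$ for $\eta\lesssim10^{-2}$. For an oscillator, the same recoil would exceed the gravitational signal more than a thousandfold.

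The third is magnetic noise, which cannot make $J_z$ diffuse in an ideal cavity. In an imperfect cavity the top sees a field $\mathbf b$ that varies with $\varphi$, with harmonics $\mathbf b_k$ at frequencies $k\Omega$. A fluctuation $\delta\boldsymbol{\mathcal M}$ of the magnetization produces a torque $\int\delta\boldsymbol{\mathcal M}\cdot\partial_\varphi\mathbf b\,dV$. These fluctuations are spatially uncorrelated, with spectral density $4k_BT\chi''/\mu_0\omega$. To leading order in $\mathbf b$, and for isotropic loss,

$$S_N^{\rm mag}=4k_BT\gamma_{\rm mag},\qquad\gamma_{\rm mag}=\frac{\chi''}{\mu_0\Omega}\sum_{k\ge1}k\int\langle|\mathbf b_k|^2\rangle\,dV. \tag{12}$$

Unlike Eq. (2), this has no floor, because steady spin requires no changing force or torque.

The power dissipated is $\gamma_{\rm mag}\Omega^2$, so this noise can be determined from the spin-down rate, as can the gas noise. With the pessimistic value $\chi''=10^{-2}$ and a dominant harmonic $k=1$, $\gamma_{\rm mag}$ is below $\gamma_{\rm gas}$ for an rms field below 0.45 μT. This is $5\times10^{-5}$ of the 8.4 mT image field, and calls for a cavity spherical to roughly 0.1 μm. Eddy currents in the inserts add $(2\pi/5)\sigma r_i^5\langle b^2\rangle$ to the drag coefficient [16], about 1% more for a conductivity $\sigma=3\times10^6$ S/m. The speed should be chosen so that its low harmonics avoid the wobble frequencies. Equations (9) and (10) do not depend on that choice.

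Finally, we consider the readout. A residual tilt of $10^{-4}$ rad in the magnetization gives a rotating field of order 1 μT, from which a SQUID can measure $\varphi$. The pick-up loop contributes to $\mathbf b$. An angle error of spectral density $S_\varphi$ is equivalent to a torque noise $I_3^2\delta^4S_\varphi$. The allowed product of imprecision and back-action amplitudes is $S_N/I_3\delta^2=3\times10^5\hbar$, so quantum-limited detection is not needed.

The measured quantity $I_3\dot\varphi$ differs from $J_z$ through wobble, electron spin and thermal strain. These terms do not accumulate. Equipartition puts each below about $10^{-23}$ J s, compared with a signal of $N_{\min}/\delta=2\times10^{-22}$ J s. Table I collects the requirements, including those on slow changes of the drag and of the time base.

**Table I.** Level at which each effect alone equals the gas noise or, for the wall displacement, the smallest signal.

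| Quantity | Expression | Value |
|---|---|---|
| Rms field modulation in the top | $\sqrt{\mu_0\Omega\gamma_{\rm gas}/\chi''V}$ | 0.45 μT |
| Imbalance × vibration, $eS_a^{1/2}$ | $S_N^{1/2}/m$ | $4\times10^{-18}\ \mathrm{m^2s^{-2}/\sqrt{Hz}}$ |
| Threefold field × wall displacement, $\eta w_3$ | $\mu_0N_{\min}/6\pi R_c^2B^2$ | $2.6\times10^{-23}$ m |
| Fractional pressure noise at $\delta$ | $S_N^{1/2}/\gamma_{\rm gas}\Omega$ | $5\times10^{-4}/\sqrt{\rm Hz}$ |
| Angle noise at $\delta$, including rotation of the pick-up | $S_N^{1/2}/I_3\delta^2$ | $6\times10^{-8}\ \mathrm{rad/\sqrt{Hz}}$ |
| Fractional noise of the clock or of $I_3$ at $\delta$ | $S_N^{1/2}/I_3\Omega\delta$ | $6\times10^{-12}/\sqrt{\rm Hz}$ |

We can now state the smallest measurable source. Let $\Gamma=\gamma/I_3$ be the total spin-down rate. When thermal noise dominates, Eq. (9) gives

$$M_{\min}\le\frac{4D^5\sqrt{4k_BTI_3\Gamma/\tau}}{15\,Gm_3AR^3\,(1+21R^2/32D^2)}=26\ \mathrm{ng}\times\left(\frac{\Gamma}{6.7\times10^{-11}\ \mathrm{s^{-1}}}\right)^{1/2} \tag{13}$$

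at 300 mK and 40 hours. The reference rate is the gas limit of Eq. (10). If the other noise powers sum to a third of the gas noise, the reach is 30 ng. This is a thousand times below the projection of Ref. [11], and more than thirty times below the 1 μg floor found above for a 30 Hz oscillator in any trap. It is also below the 200 ng of Ref. [6], at a much larger separation.

The gas-limited rate is about 7000 times lower than the one measured in Ref. [12], for a much smaller rotor at a higher pressure, and it has not been demonstrated. At that measured rate, Eq. (13) gives 2.2 μg. At the gas limit for $10^{-7}$ mbar it gives 0.8 μg. We have not modeled losses from trapped flux or surface patch charges. Both would appear in a spin-down measurement, which is the natural first test of the scheme.

As an application, consider the deep-MOND pair law $a=\sqrt{a_0GM}/r$ examined in Ref. [11], where $r$ is now the distance from the source. Its potential is logarithmic. Treating the inserts as points and using

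$$\ln|D-Re^{i\varphi}|=\ln D-\sum_{k\ge1}\frac{(R/D)^k}{k}\cos k\varphi,$$

we find, to first order in $A$,

$$N_0^{\rm MOND}=\frac{3m_3AR^3}{2D^4}\sqrt{a_0GM}. \tag{14}$$

For a 30 ng source this is about 300 times the Newtonian torque, and it scales as $\sqrt M$ rather than $M$. The experiment would test this law at Newtonian accelerations below $10^{-15}\ \mathrm{m/s^2}$, more than five orders of magnitude under $a_0$.

This test applies only to laws that act on the field of the source alone. In the usual field theories of MOND, the external field effect depends on the gradient of the Earth's potential [20]. Levitation does not change that gradient, so those theories predict an essentially Newtonian signal.

In summary, an oscillating Meissner-levitated magnet has a hysteresis noise floor set by the forces that support and accelerate it. A top with an axial magnet and threefold mass symmetry has no such floor, and in the ideal geometry its spin is also independent of trap vibrations. For an explicit, stably levitated design, the gas-limited reach is 26 ng in 40 hours. Meeting the tolerances in Table I would bring gravity measurements to source masses nearly a thousand times below the Planck mass.
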